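\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Remark}{Remark}
\def\la{\lambda}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\lap{\mathcal{L}}
\def\bor{\mathcal{B}}
\def\strip{\mathcal{S}}
\def\bt{\mathbf{t}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Costin, Dupaigne and Kruskal that the
formal solutions and the adiabatic invariant of
$\psi''+(\epsilon^{-2}-V(x,\epsilon))\psi=0$ are Borel summable when $V$ is
analytic in a strip. The solution is written as a series of multiple Laplace
integrals, whose integrands obey a single elementary inequality. Integration
over a simplex then displays the Borel transform. Uniqueness follows from
Blaschke's condition. The potential need only be bounded.
\end{abstract}

\title{A short proof of the Borel summability of adiabatic invariants}
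\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

An oscillator with slowly varying parameters has an adiabatic invariant: a
power series in the small parameter, usually divergent, which is conserved
order by order. Costin, Dupaigne and Kruskal \cite{CDK} showed that, for a
class of analytic linear equations, this series has a Borel sum and that the
sum is conserved exactly.

The purpose of this note is to prove their theorem by a direct computation.

\centerline{*}

The equation in question is
\begin{equation}\label{ode}
\psi''+\bigl(\la^2-V(x,\epsilon)\bigr)\psi=0,\qquad
\la=\epsilon^{-1}\to+\infty,\quad x\in I=(-1,1).
\end{equation}
It is the Schr\"odinger equation at high energy, and the pendulum
$\ddot q+\omega(\epsilon t)^2q=0$ is reduced to it by Liouville's
transformation.

The proof in \cite{CDK} turns \eqref{ode} into a partial differential equation
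for the Borel transform and passes to characteristic coordinates. It then uses
four contraction estimates: for $V$ independent of $\epsilon$, for general
$V$, for division of Borel sums, and for uniqueness. Nemes \cite{Nemes},
following Dunster, Lutz and Sch\"afke \cite{DLS}, first obtains Gevrey bounds
for the formal solution and then continues its Borel transform by means of an
integral equation. Nikolaev \cite{N1,N2}, building on unpublished work of
Koike and Sch\"afke, solves the associated Riccati equation in the Borel plane;
see also \cite{ALM} for nonlinear systems. These later papers treat more
general equations, and \cite{N1,N2,ALM} already allow coefficients that are
merely bounded in a strip.

Here no equation is solved in the Borel plane. We iterate the usual integral
equation for the solution and give each integration, and each power of
$\epsilon$ in $V$, a Laplace variable of its own. The integrands then satisfy
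a geometric bound (Lemma \ref{Lbound}), and one change of variables (Lemma
\ref{Lsimplex}) gives the convergence, analytic continuation and exponential
growth of the Borel transform together. The same lemma takes care of products
and quotients. For uniqueness we observe that two candidates must agree at the
Dirichlet eigenvalues, and that these are too many to be the zeros of a
nonzero Laplace transform. Section \ref{Sdisc} gives the sources of these
ingredients.

\centerline{*}

We write $\lap Y(\la)=\int_0^\infty e^{-\la t}Y(t)\,dt$.

\begin{Definition}
A function $y(\la)$ is a \emph{Borel sum} if $y=P+\lap Y$ for large $\la$,
where $P$ is a polynomial in $\la$, and $Y$ is analytic in a strip
$|\Im t|<\rho$ and satisfies there a bound $|Y(t)|\le Ae^{b|t|}$.
\end{Definition}

\begin{Remark}\label{RWatson}
By Watson's lemma \cite{Olver}, such a $y$ has the asymptotic series
$\tilde y=P+\sum_{k\ge0}Y^{(k)}(0)\la^{-k-1}$. The Borel transform
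$\bor\tilde y$ is the Taylor series of $Y$. Hence $\tilde y$ is Borel summable,
with sum $y$, in the sense of \cite{CDK}, where the exponential bound is
required only on $[0,\infty)$.
\end{Remark}

\begin{Theorem}\label{T1}
Let $V(x,\epsilon)=\sum_{k\ge0}V_k(x)\epsilon^k$, where the $V_k$ are analytic
in $\strip=\{|\Re x|<1\}$, real on $I$, and, for some $K,B>0$,
\begin{equation}\label{hyp}
|V_k(x)|\le KB^k\qquad(x\in\strip,\ k\ge0).
\end{equation}
For all large $\la>0$ the general solution of \eqref{ode} on $I$ is
\begin{equation}\label{general}
\psi=C_1e^{i\la x}\phi_+(x;\la)+C_2e^{-i\la x}\phi_-(x;\la),
\end{equation}
where $\phi_-=\overline{\phi_+}$, $\phi_\pm(0;\la)=1/\la$, and for each
$x\in I$ the functions $\phi_\pm(x;\cdot)$ are the Borel sums of their
asymptotic series.

Moreover, $\phi_+$ is unique in the following sense. Let $J\subset I$ be an
open interval containing $0$, and let $\phi(x;\cdot)=\lap\chi(x,\cdot)$, where
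$\chi(x,\cdot)\in L^1(\RR^+,e^{-\nu t}dt)$ for some $\nu>0$ and every
$x\in J$. Suppose that, for all large $\la$, the function $e^{i\la x}\phi$
solves \eqref{ode} on $J$ and $\phi(0;\la)=1/\la$. Then $\phi=\phi_+$ on $J$.
By conjugation, $\phi_-$ is unique in the same sense.
\end{Theorem}

\begin{Theorem}\label{T2}
Under the same assumptions, the product $C=C_1C_2$ of the constants in
\eqref{general} is an exact invariant $C(x;\la;\psi,\psi')$ of \eqref{ode}.
For fixed $x,\psi,\psi'$ it is the Borel sum of a series
\[
\tilde C=\sum_{k\ge-2}c_k(x;\psi,\psi')\la^{-k},
\]
and $\tilde C$ is an adiabatic invariant, that is, it is formally constant
along \eqref{ode}.
\end{Theorem}

\begin{Remark}
These statements contain the two main theorems of \cite{CDK}. There the right
side of \eqref{hyp} is $KB^k/(1+|x|^{1+\delta})$ with $\delta>0$, and $\chi$
is also assumed to be $C^2$ in $x$.
\end{Remark}

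\section{Proof of Theorem \ref{T1}}

For $\bt=(t_1,\dots,t_n)\in\CC^n$ put $|\bt|=\sum|t_j|$ and
$|\Im\bt|=\sum|\Im t_j|$, and let
\[
\lap_na=\int_{[0,\infty)^n}e^{-\la(t_1+\dots+t_n)}a(\bt)\,d\bt .
\]
All integrals between complex endpoints are taken along straight lines.

\subsection{Formal derivation of the series}
The function $\psi=e^{i\la x}u$ solves \eqref{ode} if and only if
\begin{equation}\label{equ}
(e^{2i\la x}u')'=e^{2i\la x}Vu.
\end{equation}
We integrate once from $x+i\infty$, where the exponential vanishes, and put
$z=x+it/2$:
\begin{equation}\label{first}
u'(x)=-\int_x^{x+i\infty}e^{2i\la(z-x)}(Vu)(z)\,dz
=\frac1{2i}\int_0^\infty e^{-\la t}(Vu)(x+it/2)\,dt.
\end{equation}
A second integration, with $u(0)=1$, gives
\begin{equation}\label{inteq}
u(x)=1+\frac1{2i}\int_0^\infty e^{-\la t}\int_{it/2}^{x+it/2}(Vu)(z)\,dz\,dt.
\end{equation}
Since $\epsilon^k=\lap_k1$, iteration of \eqref{inteq} suggests
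$u=1+\sum_{n\ge1}\lap_na_n$, where $a_0=1$ and
\begin{equation}\label{rec}
a_n(x;t_1,\dots,t_n)=\frac1{2i}\sum_{k=0}^{n-1}
\int_{it_n/2}^{x+it_n/2}V_k(z)\,a_{n-1-k}(z;t_1,\dots,t_{n-1-k})\,dz.
\end{equation}
We take \eqref{rec} as a definition and show that it produces a solution.

\subsection{Summing the series: analyticity and exponential bounds}
Let $M=B+K/2$ and
\[
\Omega_n=\{(x,\bt)\in\CC\times\CC^n:\ |\Re x|+\tfrac12|\Im\bt|<1\}.
\]

\begin{Lemma}\label{Lbound}
The function $a_n$ is analytic in $\Omega_n$, and there
$|a_n(x;\bt)|\le M^ne^{|x|+|\bt|/2}$.
\end{Lemma}

\begin{proof}
This is clear for $n=0$; we use induction. In \eqref{rec} write
$z=\sigma x+it_n/2$ with $0\le\sigma\le1$. Then
$|\Re z|\le|\Re x|+\frac12|\Im t_n|$, so $z\in\strip$ and the argument of
$a_{n-1-k}$ lies in $\Omega_{n-1-k}$. Thus $a_n$ is analytic. Also
$|z|\le\sigma|x|+\frac12|t_n|$, so
\[
|a_n|\le\frac K2\sum_{k=0}^{n-1}B^kM^{n-1-k}\,e^{|\bt|/2}
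\int_0^1e^{\sigma|x|}|x|\,d\sigma\le(M^n-B^n)\,e^{|x|+|\bt|/2},
\]
because $K/2=M-B$.
\end{proof}

Let $\Delta_n=\{\theta\in[0,1]^n:\sum\theta_j=1\}$, with the measure
$d\theta=d\theta_1\cdots d\theta_{n-1}$ of total mass $1/(n-1)!$ (a unit point
mass if $n=1$).

\begin{Lemma}\label{Lsimplex}
For $n\ge1$ let $f_n$ be analytic in $\{\bt\in\CC^n:|\Im\bt|<\rho\}$, with
$|f_n(\bt)|\le Am^ne^{b|\bt|}$. Then
\begin{equation}\label{Y}
Y(t)=\sum_{n\ge1}t^{n-1}\int_{\Delta_n}f_n(t\theta)\,d\theta
\end{equation}
is analytic for $|\Im t|<\rho$, satisfies $|Y(t)|\le Am\,e^{(m+b)|t|}$, and
\[
\sum_{n\ge1}\lap_nf_n=\lap Y\qquad(\la>m+b).
\]
\end{Lemma}

\begin{proof}
For $\theta\in\Delta_n$ we have $|t\theta|=|t|$ and
$|\Im(t\theta)|=|\Im t|$. So the $n$th term of \eqref{Y} is analytic in the
strip and bounded by $Am^n|t|^{n-1}e^{b|t|}/(n-1)!$. The substitution
$\bt=t\theta$, $d\bt=t^{n-1}dt\,d\theta$, shows that its Laplace transform is
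$\lap_nf_n$. Now sum over $n$, using dominated convergence.
\end{proof}

For $x\in\strip$ and $\la>M+\frac12$ define $u_0=1$,
$u_n=\lap_na_n(x;\cdot)$ and $u=\sum_{n\ge0}u_n$. The two lemmas, with
$\rho=2(1-|\Re x|)$, give
\begin{equation}\label{uLY}
u(x;\la)=1+\lap Y(x,\cdot),\qquad
|Y(x,t)|\le Me^{|x|+(M+\frac12)|t|}\quad\text{in }\Omega_1 .
\end{equation}
The series for $Y$ converges locally uniformly, so $Y$ is analytic in
$\Omega_1$. Cauchy's estimate in $x$ bounds the derivatives $\partial_x^jY$
exponentially on a narrower strip in $t$. Hence, for each $x\in I$,
\begin{equation}\label{deriv}
u\quad\text{and}\quad\partial_x^ju=\lap\,\partial_x^jY\quad(j\ge1)
\quad\text{are Borel sums.}
\end{equation}

\subsection{Return to the differential equation}
Apply $\lap_n$ to \eqref{rec}. The $k$th term does not contain the $k$
variables $t_{n-k},\dots,t_{n-1}$, and each of them contributes a factor
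$1/\la$. Therefore
\[
u_n(x)=\frac1{2i}\int_0^\infty e^{-\la t}\int_{it/2}^{x+it/2}
\sum_{k=0}^{n-1}\la^{-k}V_k(z)\,u_{n-1-k}(z)\,dz\,dt .
\]
We have $|u_n(z)|\le e^{|z|}\bigl(M/(\la-\frac12)\bigr)^n$ and $\la>B$. So we
may sum over $n\ge1$ under the integrals, and we obtain \eqref{inteq}, with
$Vu=O(e^{|z|})$ in $\strip$. Differentiation gives \eqref{first}. Since
$e^{2i\la z}Vu$ decays exponentially as $\Im z\to+\infty$ in $\strip$,
Cauchy's theorem allows us to rewrite \eqref{first} as
\[
e^{2i\la x}u'(x)=u'(0)+\int_0^xe^{2i\la z}(Vu)(z)\,dz,
\]
which is \eqref{equ}. Also $u(0)=1$.

From now on $x\in I$. Put
\[
\phi_+=u/\la,\qquad \phi_-=\overline{\phi_+},\qquad
\psi_\pm=e^{\pm i\la x}\phi_\pm .
\]
As $V$ is real, both $\psi_+$ and $\psi_-=\overline{\psi_+}$ solve
\eqref{ode}. By \eqref{deriv},
\begin{equation}\label{w}
\psi_\pm(0)=1/\la,\qquad
w:=\Im\psi_+'(0)=1+\la^{-1}\Im u'(0)\longrightarrow1\quad(\la\to+\infty).
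\end{equation}
That $\phi_\pm$ and $w$ are Borel sums follows from \eqref{deriv} and the next
lemma, since $1/\la=\lap1$.

\begin{Lemma}\label{Lring}
Sums, products and complex conjugates of Borel sums are Borel sums. So is
$1/y$, if $y$ is a Borel sum that tends to $1$ as $\la\to+\infty$.
\end{Lemma}

\begin{proof}
Sums are clear, and conjugation replaces $Y(t)$ by $\overline{Y(\bar t)}$. For
products, use $\la\lap F=F(0)+\lap F'$, with Cauchy's estimate for $F'$, and
apply Lemma \ref{Lsimplex} to the single term $f_2=F(t_1)G(t_2)$, for which
$\lap_2f_2=\lap F\cdot\lap G$. If $y\to1$, then $y=1-\lap F$ and
$1/y=1+\sum_{n\ge1}(\lap F)^n$. Apply Lemma \ref{Lsimplex} with
$f_n=F(t_1)\cdots F(t_n)$.
\end{proof}

\subsection{Uniqueness}
We use Blaschke's condition: a bounded analytic function in a half-plane
$\Re\la>\nu_0$ is identically zero if it vanishes at distinct points
$\la_n\to+\infty$ of the positive axis with $\sum1/\la_n=\infty$. This is
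\cite[Theorem 15.23]{Rudin}, after the map
$\la\mapsto(\la-\nu_0-1)/(\la-\nu_0+1)$ onto the unit disc.

Let $\phi$ be as in Theorem \ref{T1}, and fix $a\in J$, $a\ne0$. By the
assumption on $\chi$ and by \eqref{uLY},
\[
h(\la)=\phi(a;\la)-\phi_+(a;\la)
\]
is bounded and analytic in a right half-plane. For large real $\la$, the
functions $e^{i\la x}(\phi-\phi_+)$ and $\Im\psi_+$ both solve \eqref{ode} on
$J$ and vanish at $x=0$, where the second has derivative $w\ne0$. So the first
is a constant multiple of the second. In particular $h(\la)=0$ whenever
$\Im\psi_+(a;\la)=0$.

At $\la=(n+\frac12)\pi/|a|$ we have
\[
\la\,\Im\psi_+(a;\la)=(-1)^n\operatorname{sgn}(a)\,\Re u(a;\la),
\]
and $u(a;\la)\to1$. These values alternate in sign for large $n$, so $h$ has a
zero $\la_n$ with $\bigl|\la_n|a|-n\pi\bigr|<\pi/2$ for every large $n$. Since
$\sum1/\la_n=\infty$, we conclude that $h\equiv0$.

\subsection{Independence of $\psi_+$ and $\psi_-$}
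The Wronskian $W(f,g)=fg'-f'g$ of two solutions of \eqref{ode} is constant.
Evaluating it at $x=0$ by \eqref{w}, we find
\begin{equation}\label{wr}
W(\psi_+,\psi_-)=-2iw/\la,
\end{equation}
which is nonzero for large $\la$. This gives \eqref{general} and completes the
proof of Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T2}}

By Cramer's rule, $C_1=W(\psi,\psi_-)/W(\psi_+,\psi_-)$ and
$C_2=W(\psi_+,\psi)/W(\psi_+,\psi_-)$. The exponentials cancel in the product.
With $v=u'+i\la u$, formula \eqref{wr} gives
\begin{equation}\label{C}
C(x;\la;\psi,\psi')=\frac{(u\psi'-v\psi)(\bar u\psi'-\bar v\psi)}{4w^2}.
\end{equation}
By \eqref{deriv}, \eqref{w} and Lemma \ref{Lring}, the coefficients of this
quadratic form in $(\psi,\psi')$ are Borel sums, and they are $O(\la^2)$. Hence
$C$ is the Borel sum of its asymptotic series $\tilde C$, which has the stated
form.

Along each solution $C$ equals the constant $C_1C_2$. Since every pair
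$(\psi,\psi')$ occurs as Cauchy data at $x$, this means that
\[
\bigl(\partial_x+\psi'\partial_\psi+(V-\la^2)\psi\,\partial_{\psi'}\bigr)C=0
\]
identically. By \eqref{deriv} and Remark \ref{RWatson}, the asymptotic series
of $u$ and $u'$ may be differentiated term by term in $x$, while $w$ does not
depend on $x$. So $\tilde C$ satisfies the same identity as a formal series,
and it is an adiabatic invariant.\qed

\medskip

Replacing $u$ and $w$ by $1$ in \eqref{C} gives the familiar first
approximation $\frac14(\psi'^2+\la^2\psi^2)$.

\section{Discussion of the method}\label{Sdisc}

(1) The ingredients are classical. Equation \eqref{inteq} is a variant,
normalised at $0$, of the Volterra equation for the Jost solution, and the
representation of that solution by a Fourier or Laplace integral is basic to
inverse scattering \cite{Marchenko}. Giller \cite{Giller} expands the Borel
functions of polynomial potentials in series of iterated integrals. The
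substitution in Lemma \ref{Lsimplex} is the usual formula for an $n$-fold
convolution, and Lemma \ref{Lring} is standard \cite[Ch.~5]{MS}. Blaschke's
condition is used above just as in the proof of the M\"untz--Sz\'asz theorem
in \cite{Rudin}. For other uniqueness theorems for Borel summable solutions,
see \cite{GM,N2}.

\smallskip

(2) After the integration over $\Delta_n$, the terms of \eqref{Y} resemble the
successive approximations used in the Borel plane in \cite{CDK,Nemes,N1}. The
saving comes from estimating before that integration. At that stage there are
no convolutions or factorials, and the dependence of $V$ on $\epsilon$ costs
only the geometric sum in Lemma \ref{Lbound}.

\smallskip

(3) The formula also restricts where singularities of $Y$ can occur. By
induction on \eqref{rec}, the value $Y(x,t)$ involves the $V_k$ only on the
parallelogram
\[
\Pi(x,t)=\{\sigma x+\tau it/2:\ 0\le\sigma,\tau\le1\}.
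\]
If the $V_k$ are analytic and satisfy \eqref{hyp} in an open set
$U\supset\strip$, the same estimates therefore continue $Y$, with the bound in
\eqref{uLY}, to all $(x,t)$ for which $\Pi(x,t)\subset U$. The nature of the
singularities produced by a branch point of $V$ is examined in the last
section of \cite{CDK}, and we do not pursue it here.

\end{document}
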